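\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Local asymptotics by covering]{Local asymptotics for controlled martingales by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Armstrong and Zeitouni states that the largest probability with which a controlled martingale can be placed in a fixed ball at time $n$ is comparable to a self-similar solution of a fully nonlinear parabolic equation. We give a short proof of the full theorem. The error made by the self-similar solution in one step of the dynamic programming equation is bounded by a superposition of its own translates, with total weights that are summable in time. One induction then gives both the upper and the lower bound, and no auxiliary barrier is needed.
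\end{abstract}

\subjclass[2020]{60G42, 93E20}
\keywords{Stochastic control, martingale, self-similar solution}
\maketitle

\section{Introduction}

Suppose that a controller chooses the law of each step of a martingale $\{M_n\}$ in $\R^d$, knowing the past, from a given family of centered laws with uniformly bounded support. How likely can the controller make the event that $M_n$ lies in a fixed ball?

The answer is not the one suggested by the local central limit theorem. Already for $d=1$, with conditional variances bounded away from zero, Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} showed that this probability can exceed $cn^{-\alpha}$ with $\alpha<1/2$; see \cite{A} for a related problem. In continuous time, the value function solves an equation of the form $\partial_tu+F(D^2u)=0$. When $F$ is uniformly elliptic, its decay is governed by a self-similar solution
\[
\Phi(x,t)=t^{-\alpha}\varphi(x/\sqrt t),
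\]
as was shown in \cite{KPV} for the Barenblatt equation and in \cite{AT} in general. Armstrong and Zeitouni \cite[Theorem 2.7]{AZ} proved that the discrete value function is comparable to $\Phi$ whenever a sufficiently regular $\Phi$ exists and a reachability condition holds. They deduced the rate of decay for uniformly elliptic martingales, as well as the following bound. It was found independently, with a constant that does not depend on $d$, by Lee, Peres and Smart \cite{LPS}.

\begin{corollary}[\cite{AZ,LPS}]\label{c.norm}
Let $\lambda\in(0,1]$ and let $\{M_n\}$ be a martingale in $\R^d$ with $M_0=0$ such that, almost surely, $|M_{n+1}-M_n|\le1$ and $\E[|M_{n+1}-M_n|^2\mid\mathcal F_n]=\lambda$. Then $\P[|M_n|\le1]\le C(d,\lambda)n^{-1/2}$ for all $n\ge1$.
\end{corollary}

The purpose of this paper is to give a simpler proof of the theorem of Armstrong and Zeitouni, which is restated as Theorem \ref{t.main}. The difficulty is the following. By Taylor's formula, $\Phi$ satisfies the dynamic programming equation up to a relative error that is summable in $n$, as long as $|x|\lesssim\sqrt n$. In the tails, the error need not be small compared with $\Phi$. In \cite{AZ}, following \cite{AT}, this is handled by constructing a second test function with heavier tails and estimating its derivatives up to third order. Two deformations of $\Phi$ are then balanced against it, separately in an inner and an outer region.

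We use instead that the error is small compared with a superposition of \emph{translates} of $\Phi$, everywhere in $\R^d$. The dynamic programming operator is sublinear and commutes with translations, so a bound of this kind propagates. All the errors accumulate into a single finite measure of shifts. On the scale $\sqrt n$, a fixed finite measure looks like a point mass at the origin, and the theorem follows. The proof uses only Taylor's formula, Fubini's theorem and bounded convergence.

The ingredients have precedents. The Taylor estimate, Lemma \ref{l.step}, is essentially contained in \cite[Lemmas 3.1 and 3.4]{AZ}, and is the usual step in proofs of Lindeberg type such as \cite{P}. That averages of translates of a supersolution of a Bellman equation are supersolutions is the basis of Krylov's error estimates \cite{K}; see also \cite[Section 4.3]{Br}. The closest relative of our argument is in \cite{LPS}, where, in the setting of Corollary \ref{c.norm}, atypical trajectories are controlled by applying an induction hypothesis to translates of the target ball. Our contribution is to cover the entire one-step error by translates of $\Phi$. This removes all splitting into regions or types of trajectories, and it yields the lower bound as well.

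Section \ref{s.setup} contains the assumptions, the theorem and the derivation of Corollary \ref{c.norm}. The whole proof of the theorem is in Section \ref{s.proof}. Section \ref{s.min} is a supplement on the minimization problem and is not used elsewhere.

\section{Setup and main results}\label{s.setup}

\subsection{Notation and assumptions}
Fix $d\ge1$, $R\ge1$ and $\delta>0$. We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r:=B_r(0)$. The set of controls is a nonempty Borel set $\mathcal P$ of probability measures on $\R^d$ such that, with $X$ the canonical random variable,
\[
\E_\rho[X]=0\quad\text{and}\quad\P_\rho[|X|\le R]=1\qquad\text{for every }\rho\in\mathcal P.
\]
All measures below are nonnegative finite Borel measures on $\R^d$. We write $\|\mu\|:=\mu(\R^d)$ and $\mu*f(x):=\int f(x-z)\,\mu(dz)$.

\begin{definition}[The value function $w$ and the operator $F$]
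For a function $f$ and a symmetric matrix $M$, let
\[
Tf(x):=\sup_{\rho\in\mathcal P}\E_\rho[f(x+X)],\qquad
F(M):=-\frac12\sup_{\rho\in\mathcal P}\E_\rho[X\cdot MX].
\]
The value function $w(\cdot,n)=w_n$ is given by $w_0:=\mathbf 1_{\overline B_\delta}$ and $w_{n+1}:=Tw_n$.
\end{definition}

Thus $w(x,n)$ is the supremum, over all controls, of the probability that the martingale started at $x$ is in $\overline B_\delta$ at time $n$. The functions $w_n$ are universally measurable \cite[Chapter 7]{BS}, so the recursion makes sense. Every other function to which we apply $T$ is bounded and Lipschitz, a class preserved by $T$ and by convolution with measures.

The operator $T$ is monotone, and $T(cf)=cTf$ for $c\ge0$. For bounded Lipschitz $f,g$ and any measure $\mu$, we also have
\begin{equation}\label{e.T}
|Tf-Tg|\le T|f-g|\qquad\text{and}\qquad T(\mu*f)\le\mu*Tf.
\end{equation}
The first inequality is immediate from the definition. For the second, Fubini's theorem gives, for each $\rho\in\mathcal P$,
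\[
\E_\rho[\mu*f(x+X)]=\int\E_\rho[f(x-z+X)]\,\mu(dz)\le\mu*Tf(x).
\]

The following hypotheses are Assumptions 2.5 and 2.6(i) of \cite{AZ}.

\begin{assumption}[Self-similar solution]\label{a.Phi}
There are $\alpha,a,K>0$, $\sigma\in(0,1]$ and a positive function $\Phi\in C^2(\R^d\times(0,\infty))$ such that, for all $x\in\R^d$ and $s,t>0$,
\begin{gather}
\partial_t\Phi(x,t)+F(D^2\Phi(x,t))=0,\label{e.pde}\\
\Phi(\sqrt s\,x,st)=s^{-\alpha}\Phi(x,t),\label{e.scale}\\
\|\Phi(\cdot,1)\|_{C^{2,\sigma}(B_1(x))}\le Ke^{-a|x|^2}.\label{e.decay}
\end{gather}
\end{assumption}

\begin{assumption}[Reachability]\label{a.reach}
For each $r>0$ there is $N_0(r)$ such that
\[
\inf\bigl\{w(x,N):|x|\le r\sqrt{N\log N}\bigr\}>0\qquad\text{for every }N\ge N_0(r).
\]
\end{assumption}

\subsection{Local asymptotics for $w$}
We can now state the theorem.

\begin{theorem}[{\cite[Theorem 2.7]{AZ}}]\label{t.main}
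\textup{(i)} Under Assumption \ref{a.Phi},
\begin{equation}\label{e.UB}
\sup_{r>0}\,\limsup_{n\to\infty}\,\sup_{x\in B_{r\sqrt n}}\frac{w(x,n)}{\Phi(x,n)}<\infty.
\end{equation}
\textup{(ii)} Under Assumptions \ref{a.Phi} and \ref{a.reach},
\begin{equation}\label{e.LB}
\inf_{r>0}\,\liminf_{n\to\infty}\,\inf_{x\in B_{r\sqrt n}}\frac{w(x,n)}{\Phi(x,n)}>0.
\end{equation}
\end{theorem}

No ellipticity is assumed. The statement of (i) in \cite{AZ} also assumes an exponential tail bound on each $w_n$. As noted there, that bound always holds, so we have omitted it.

\begin{proof}[Proof of Corollary \ref{c.norm}]
As in \cite{AZ}, take $R=\delta=1$ and let $\mathcal P$ consist of all centered laws on $\overline B_1$ with $\E_\rho|X|^2=\lambda$. Then $-F(M)$ is $\lambda/2$ times the largest eigenvalue of $M$. For $\Phi(x,t):=t^{-1/2}e^{-|x|^2/(2\lambda t)}$, the largest eigenvalue of $D^2\Phi$ is
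\[
\Bigl(\frac{|x|^2}{\lambda^2t^2}-\frac1{\lambda t}\Bigr)\Phi=\frac2\lambda\,\partial_t\Phi,
\]
so Assumption \ref{a.Phi} holds with $\alpha=1/2$. Since $k\mapsto w(M_k,n-k)$ is a supermartingale, $\P[|M_n|\le1]\le w(0,n)$, and \eqref{e.UB} applies.
\end{proof}

For uniformly elliptic martingales, the assumptions are checked in \cite[Section 4.2]{AZ}. That verification is separate from the proof of the theorem, and we do not repeat it.

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Assumption \ref{a.Phi} is in force throughout this section. We set $\varphi:=\Phi(\cdot,1)$ and
\[
\Phi_n(x):=\Phi(x,n)=n^{-\alpha}\varphi(x/\sqrt n),\qquad
G_n(x):=n^{-\alpha}e^{-|x|/\sqrt n}.
\]
The constants $C$, and those implicit in $O(\cdot)$, depend only on $d$, $R$ and the data of Assumption \ref{a.Phi}, and may change from line to line.

We first cover $G_n$ by translates of $\Phi_n$, with a total weight that does not depend on $n$.

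\begin{lemma}\label{l.cover}
There are measures $\gamma_n$, $n\ge1$, all of the same mass $\kappa$, such that $G_n\le\gamma_n*\Phi_n$.
\end{lemma}

\begin{proof}
Let $b:=\int e^{-|z|}\varphi(z)\,dz>0$ and $\gamma_1(dz):=b^{-1}e^{-|z|}\,dz$. By the triangle inequality,
\[
\gamma_1*\varphi(y)=\frac1b\int e^{-|y-z|}\varphi(z)\,dz\ge e^{-|y|}.
\]
Let $\gamma_n$ be the image of $\gamma_1$ under $z\mapsto\sqrt n\,z$. Then $\gamma_n*\Phi_n(x)=n^{-\alpha}(\gamma_1*\varphi)(x/\sqrt n)\ge G_n(x)$.
\end{proof}

This lets us cover the error that $\Phi$ makes in one step.

\begin{lemma}\label{l.step}
There are measures $\nu_n$, $n>R^2$, with $\sum_n\|\nu_n\|<\infty$, such that
\begin{equation}\label{e.step}
|T\Phi_n-\Phi_{n+1}|\le Cn^{-1-\sigma/2}G_{n+1}\le\nu_n*\Phi_{n+1}\qquad\text{in }\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Put $h:=n^{-1/2}$ and $y:=hx$. Under every $\rho\in\mathcal P$, the vector $hX$ is centered and $|hX|<1$. Hence Taylor's formula and \eqref{e.decay} give
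\begin{align*}
n^\alpha T\Phi_n(x)&=\sup_{\rho\in\mathcal P}\E_\rho[\varphi(y+hX)]\\
&=\varphi(y)-h^2F(D^2\varphi(y))+O\bigl(h^{2+\sigma}e^{-|y|}\bigr).
\end{align*}
Differentiating $\Phi(y,t)=t^{-\alpha}\varphi(y/\sqrt t)$ twice in $t$ and using \eqref{e.decay}, we get
\[
|\partial_t^2\Phi(y,t)|\le C(1+|y|^2)e^{-a|y|^2/2}\le Ce^{-|y|}\qquad\text{for }1\le t\le2.
\]
Therefore, by \eqref{e.scale},
\[
n^\alpha\Phi_{n+1}(x)=\Phi(y,1+h^2)=\varphi(y)+h^2\partial_t\Phi(y,1)+O\bigl(h^4e^{-|y|}\bigr).
\]
The main terms of the two expansions agree by \eqref{e.pde}. Since $n^{-\alpha}e^{-|y|}=G_n(x)\le2^\alpha G_{n+1}(x)$, the first inequality of \eqref{e.step} follows. The second holds with $\nu_n:=Cn^{-1-\sigma/2}\gamma_{n+1}$, by Lemma \ref{l.cover}.
\end{proof}

The next lemma is the main step. Note that the right side of \eqref{e.stable} is finite and does not depend on $r$.

\begin{lemma}\label{l.stable}
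Let $N>R^2$, and suppose that a bounded Lipschitz function $u_N$ and a measure $\mu_N$ satisfy $|u_N-\Phi_N|\le\mu_N*\Phi_N$. Set $u_n:=T^{n-N}u_N$ for $n\ge N$. Then, for every $r>0$,
\begin{equation}\label{e.stable}
\limsup_{n\to\infty}\,\sup_{B_{r\sqrt n}}\Bigl|\frac{u_n}{\Phi_n}-1\Bigr|
\le(1+\|\mu_N\|)\prod_{k\ge N}(1+\|\nu_k\|)-1.
\end{equation}
\end{lemma}

\begin{proof}
Define $\mu_{n+1}:=\mu_n+\mu_n*\nu_n+\nu_n$ for $n\ge N$. We claim that
\[
|u_n-\Phi_n|\le\mu_n*\Phi_n\qquad\text{for every }n\ge N.
\]
This holds for $n=N$. If it holds for $n$, then \eqref{e.T} and \eqref{e.step} give
\begin{align*}
|u_{n+1}-\Phi_{n+1}|&\le T|u_n-\Phi_n|+|T\Phi_n-\Phi_{n+1}|\\
&\le\mu_n*T\Phi_n+\nu_n*\Phi_{n+1}\\
&\le\mu_n*(\Phi_{n+1}+\nu_n*\Phi_{n+1})+\nu_n*\Phi_{n+1}
=\mu_{n+1}*\Phi_{n+1},
\end{align*}
which proves the claim.

Since $1+\|\mu_{n+1}\|=(1+\|\mu_n\|)(1+\|\nu_n\|)$, the measures $\mu_n$ increase to a measure $\mu$ whose mass is the right side of \eqref{e.stable}. By the claim,
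\[
\sup_{B_{r\sqrt n}}\Bigl|\frac{u_n}{\Phi_n}-1\Bigr|
\le\sup_{B_{r\sqrt n}}\frac{\mu*\Phi_n}{\Phi_n}
\le\int\sup_{|y|\le r}\frac{\varphi(y-z/\sqrt n)}{\varphi(y)}\,\mu(dz).
\]
The function $\varphi$ is bounded and Lipschitz, and has a positive minimum on $\overline B_r$. So the integrand is bounded uniformly in $n$ and $z$, and tends to $1$ for each $z$. By bounded convergence, the integral tends to $\|\mu\|$.
\end{proof}

It remains to compare $w$ with a suitable $u_N$ at a single time.

\begin{proof}[Proof of \eqref{e.LB} \textup{(lower bound)}]
Let
\[
u_N:=\Bigl(\Phi_N-\frac{G_N}{4\kappa}\Bigr)_+,\qquad\mu_N:=\frac{\gamma_N}{4\kappa}.
\]
Then $\|\mu_N\|=1/4$, and $|u_N-\Phi_N|\le\mu_N*\Phi_N$ by Lemma \ref{l.cover}. By \eqref{e.decay}, there is $L$ such that $\varphi(y)\le e^{-|y|}/(4\kappa)$ for $|y|\ge L$. Thus $u_N$ vanishes outside $B_{L\sqrt N}$, with $L$ independent of $N$.

Using Assumption \ref{a.reach}, fix $N>R^2$ so large that
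\[
\inf_{B_{L\sqrt N}}w_N>0\qquad\text{and}\qquad\prod_{k\ge N}(1+\|\nu_k\|)\le\frac65.
\]
Then $w_N\ge cu_N$ for some $c>0$. By monotonicity and homogeneity of $T$, we have $w_n\ge cu_n$ for all $n\ge N$. The right side of \eqref{e.stable} is at most $\frac54\cdot\frac65-1=\frac12$, so the left side of \eqref{e.LB} is at least $c/2$.
\end{proof}

\begin{proof}[Proof of \eqref{e.UB} \textup{(upper bound)}]
Fix any $N>R^2$, and take $u_N:=\Phi_N$ and $\mu_N:=0$. The function $w_N$ is at most $1$ and vanishes outside $\overline B_{\delta+NR}$, so $w_N\le Hu_N$ for some $H<\infty$. Hence $w_n\le Hu_n$ for all $n\ge N$. By \eqref{e.stable}, the left side of \eqref{e.UB} is at most $H\prod_{k\ge N}(1+\|\nu_k\|)$.
\end{proof}

This proves Theorem \ref{t.main}.

\begin{remark}
The logarithm in Assumption \ref{a.reach} was not used. It suffices that $\inf_{B_{L\sqrt N}}w_N>0$ for one sufficiently large $N$, where $L$ depends only on $\varphi$.
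\end{remark}

\section{Minimal probabilities}\label{s.min}

It is remarked in \cite[Section 2.3]{AZ} that the theorem has an analogue for a controller who tries to avoid the ball. For completeness we prove this too. Let
\[
Sf(x):=\inf_{\rho\in\mathcal P}\E_\rho[f(x+X)],\qquad
F^+(M):=-F(-M),\qquad v(\cdot,n)=v_n:=S^nw_0.
\]

\begin{proposition}
Theorem \ref{t.main} remains true if $F$ and $w$ are replaced by $F^+$ and $v$, in both the assumptions and the conclusions.
\end{proposition}

The operator $S$ is monotone and positively homogeneous, and $|Sf-Sg|\le T|f-g|$. It is not subadditive in general, so the covering argument does not apply. Here we follow the barrier scheme of \cite{AT,AZ}, with an algebraically decaying barrier that shortens the computations.

\begin{proof}
Let $\theta:=\sigma/2$, $m:=1+\alpha+\theta$ and $Q_n(x):=(n+|x|^2)^{-m}$. The proof of the first inequality of \eqref{e.step} is unchanged when the supremum is replaced by an infimum. As $e^{-|y|}\le C(1+|y|^2)^{-m}$, there is $A>0$ such that
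\begin{equation}\label{e.Sstep}
|S\Phi_n-\Phi_{n+1}|\le AQ_{n+1}\qquad\text{for }n>R^2.
\end{equation}

\emph{Step 1. The barrier.} Write $q:=n+1+|x|^2$. Both $Q_n(x)-Q_{n+1}(x)$ and $\sup_{|z|\le R}|D^2Q_n(x+z)|$ are at most $Cq^{-m-1}$. Since $X$ is centered, Taylor's formula gives $TQ_n\le(1+C_1/q)Q_{n+1}$ for some constant $C_1$. At points where $C_1n/q>1/2$ we have $|x|^2<2C_1n$, and there $Q_{n+1}\le Cn^{-1-\theta}\Phi_{n+1}$ because $\varphi$ is positive and continuous. Since $n/q\le1$, there is $B>0$ such that
\begin{equation}\label{e.Q}
T(nQ_n)\le\bigl(n+\tfrac12\bigr)Q_{n+1}+Bn^{-1-\theta}\Phi_{n+1}\qquad\text{in }\R^d.
\end{equation}

\emph{Step 2. A supersolution and a subsolution.} For $n\ge N>R^2$, set
\[
b_n:=4AB\sum_{k=N}^{n-1}k^{-1-\theta},\qquad
U_n^\pm:=(1\pm b_n)\Phi_n\pm4AnQ_n,
\]
where $N$ is so large that $b_n\le1/2$ for all $n\ge N$. By \eqref{e.Sstep} and \eqref{e.Q},
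\begin{align*}
|SU_n^\pm-(1\pm b_n)\Phi_{n+1}|&\le4A\,T(nQ_n)+2AQ_{n+1}\\
&\le4A(n+1)Q_{n+1}+(b_{n+1}-b_n)\Phi_{n+1}.
\end{align*}
Thus $SU_n^+\le U_{n+1}^+$ and $SU_n^-\ge U_{n+1}^-$.

\emph{Step 3. Comparison.} Since $v_N$ is bounded and has bounded support, $v_N\le HU_N^+$ for some $H<\infty$. If $U_N^-(\sqrt N\,y)>0$, then
\[
Ke^{-a|y|^2}>4AN^{-\theta}(1+|y|^2)^{-m},
\]
so $|y|\le C\sqrt{\log N}$ with $C$ independent of $N$. Therefore, if $v$ satisfies Assumption \ref{a.reach} and $N$ is large enough, then $v_N\ge cU_N^-$ for some $c>0$. By Step 2, each of these two comparisons persists for all $n\ge N$. Finally, $nQ_n/\Phi_n\le n^{-\theta}/\min_{\overline B_r}\varphi$ on $B_{r\sqrt n}$. This gives \eqref{e.UB} and \eqref{e.LB} for $v$, with the bounds $3H/2$ and $c/2$.
\end{proof}

\end{document}
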